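\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\wh}{\widehat}
\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
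\let\be=\beta \let\ga=\gamma \let\de=\delta \let\ep=\varepsilon
\let\io=\iota \let\ka=\varkappa \let\la=\lambda \let\si=\sigma
\let\De=\Delta \let\La=\Lambda \let\phi=\varphi

\title[Holomorphic reflexivity for Hopf algebras]{On holomorphic reflexivity conditions for topological Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the question of which nuclear Fr\'echet Arens--Michael Hopf algebras are reflexive in Akbarov's holomorphic duality. We prove that (1)~an algebra with a Haar functional is reflexive if and only if it is holomorphically finitely generated, and then it is the Arens--Michael envelope of an affine Hopf algebra; in particular, the duality holds for all compact matrix quantum groups; (2)~every commutative or cocommutative reflexive algebra comes from a compactly generated complex Lie group. We also show that holomorphic duality contains the Fourier--Mukai transform on abelian varieties. This gives a Hopf algebra whose iterated duals are all holomorphically finitely generated, although none of them is reflexive.
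\end{abstract}

\maketitle

\section{Introduction}

Akbarov \cite{Ak08} proposed to extend Pontryagin duality to complex Lie groups and quantum groups by means of the Arens--Michael envelope. Aristov placed this construction in the setting of nuclear Fr\'echet spaces and asked which Hopf algebras are reflexive \cite[Question~1.3]{Ar1}. Most work on this question starts from a group. Here we start from an abstract Hopf algebra. We obtain a complete answer when there is a Haar functional, recover the group in the commutative and cocommutative cases, and exhibit a new obstruction in the general case.

\subsection*{Holomorphic duality}
We follow the terminology of \cite{Ar1}. Algebras are unital, $\ptn$ is the complete projective tensor product, and a prime denotes the strong dual. The \emph{Arens--Michael envelope} $\wh A$ is the completion of $A$ in all continuous submultiplicative prenorms. If no topology on $A$ is specified, all submultiplicative prenorms are used. An \emph{NFAM Hopf algebra} is a Hopf $\ptn$-algebra $H$ that is a nuclear Fr\'echet Arens--Michael algebra. Its \emph{holomorphic dual} is $H^\bullet:=\wh{H'}$. This is a Hopf $\ptn$-algebra \cite[Proposition~6.7]{Pi06} and a nuclear space \cite[Corollary~6.4]{Ar1}. We write $\io_H\colon H'\to H^\bullet$ for the canonical map.

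When $H^\bullet$ is a Fr\'echet space, the equality $\ka_H\io_{H^\bullet}=\io_H'$ determines a homomorphism $\ka_H\colon H^{\bullet\bullet}\to H$.

\begin{df}
An NFAM Hopf algebra $H$ is \emph{holomorphically reflexive} if $H^\bullet$ is a Fr\'echet space and $\ka_H$ is a topological isomorphism.
\end{df}

If $H^\bullet$ and $H^{\bullet\bullet}$ are Fr\'echet spaces, then composing with $\io_H$ shows that
\begin{equation}\label{triangle}
\ka_{H^\bullet}\circ(\ka_H)^\bullet=1_{H^\bullet}.
\end{equation}
So $\ka_{H^\bullet}$ is surjective, and the dual of a reflexive algebra is reflexive.

Let $\mathscr F_n$ be the algebra of power series $\sum c_w\zeta_w$ in non-commuting variables $\zeta_1,\dots,\zeta_n$ for which $\|\sum c_w\zeta_w\|_\rho:=\sum|c_w|\rho^{|w|}$ is finite for all $\rho>0$. Quotients of the algebras $\mathscr F_n$ by closed ideals are called \emph{holomorphically finitely generated} (HFG). They are nuclear, and the envelope of an \emph{affine}, i.e., finitely generated, algebra is HFG. This class was introduced by Pirkovskii \cite{Pi15}.

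\subsection*{Earlier results}
For a compactly generated complex Lie group $G$, the dual of $\cO(G)$ is the algebra $\cA_{exp}(G)=\cO_{exp}(G)'$, where $\cO_{exp}(G)$ consists of the holomorphic functions of exponential type \cite{Ak08}. Akbarov proved that $\cO(G)$ is reflexive when $G$ is an abelian Stein group, a discrete group or $\mathrm{GL}_n(\CC)$. He also treated the quantum group `$az+b$'. Aristov showed that, for a Stein group with finitely many components, reflexivity is equivalent to linearity \cite[Theorem~4.3]{Ar1}. He conjectured that, for a compactly generated Stein group, $\cO(G)$ is reflexive whenever holomorphic homomorphisms to Banach algebras separate points, and that $\cA_{exp}(G)$ is always reflexive \cite[Conjectures~1.5 and~1.6]{Ar1}. Countable discrete groups and profinite groups are considered in \cite{Ak20,Ar4}, where the Fr\'echet condition is relaxed. The theory of HFG Hopf algebras is begun in \cite{Ar2}. To our knowledge, no reflexivity criterion was available for a general class of Hopf algebras that are neither commutative nor cocommutative.

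\subsection*{Main results}
A \emph{Haar functional} on $H$ is a functional $h\in H'$ such that
$$
h(1)=1,\qquad (1\otimes h)\De(x)=h(x)1=(h\otimes1)\De(x)\quad(x\in H).
$$
We do not assume an involution, positivity or invertibility of the antipode. Our principal result is that \emph{an NFAM Hopf algebra with a Haar functional is holomorphically reflexive if and only if it is HFG, and in this case it is the envelope of an affine cosemisimple Hopf algebra} (Theorem~\ref{main}). The last assertion is a quantum counterpart of the algebraicity of reductive complex Lie groups. It follows that \emph{holomorphic Pontryagin duality holds for every compact matrix quantum group} (Corollary~\ref{cqg}). The proof rests on a Peter--Weyl theorem without positivity (Theorem~\ref{PW}).

Next we prove that \emph{every commutative (cocommutative) holomorphically reflexive algebra has the form $\cO(G)$ (respectively, $\cA_{exp}(G)$) for a compactly generated Stein group $G$} (Theorem~\ref{classical}). No finiteness condition is imposed. The fact that $G$ is a finite-dimensional Lie group is a consequence of reflexivity.

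Finally, we attach an HFG Hopf algebra $H(\cF)$ to each coherent sheaf $\cF$ on an abelian variety and show that \emph{holomorphic duality acts on these algebras as the degree-zero part of the Fourier--Mukai transform} (Theorem~\ref{FM}). Generic vanishing theorems then produce reflexive algebras. On the other hand, \emph{there is an HFG Hopf algebra with sufficiently many Banach corepresentations whose iterated duals are all HFG and all non-reflexive} (Theorem~\ref{counter}). So neither of Aristov's conjectures extends to quantum groups.

\subsection*{Questions}
We do not obtain a criterion for an arbitrary NFAM Hopf algebra. Theorem~\ref{classical} reduces the commutative and cocommutative cases to \cite[Conjecture~1.5]{Ar1}, which is not considered here. Quantum groups at roots of unity suggest the following extension of Theorem~\ref{main}.

\begin{que}
Is reflexivity equivalent to the HFG property when $H$ has a non-zero continuous left invariant functional that vanishes at~$1$?
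\end{que}

\section{The Peter--Weyl decomposition}

In this section and the next, $H$ is an NFAM Hopf algebra with a Haar functional $h$. We use Sweedler's notation $\De(x)=x_{(1)}\otimes x_{(2)}$ as shorthand for compositions of continuous maps. For $f\in H'$ put
$$
L_fx:=x_{(1)}f(x_{(2)}),\qquad R_fx:=f(x_{(1)})x_{(2)}.
$$
Every $L_f$ commutes with every $R_g$.

Let $A$ be the sum of all finite-dimensional subcoalgebras of $H$. It is a Hopf algebra in the usual sense, and it has a normalized integral. Hence it is cosemisimple: $A=\bigoplus_{\si\in\Sigma}C_\si$, where the $C_\si$ are the simple subcoalgebras. Moreover, $S^2C_\si=C_\si$; see \cite{La71}. Each subcoalgebra of $A$ is a sum of some of the $C_\si$. A finite-dimensional subspace of $H$ that is invariant under all $R_f$ is a left subcomodule. It is therefore contained in its coalgebra of coefficients and hence in $A$.

\begin{thm}\label{PW}
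The set $\Sigma$ is countable, and there are $p_\si\in H'$ such that $P_\si:=R_{p_\si}$ is a projection of $H$ onto $C_\si$ that vanishes on $C_\tau$ for $\tau\ne\si$. Further,
$$
x=\sum_{\si}P_\si x\qquad(x\in H),
$$
and $x\mapsto\sum_\si\|P_\si x\|$ is a continuous prenorm whenever $\|\cdot\|$ is.
\end{thm}

Note that $p_\si=\ep P_\si$. Woronowicz's Peter--Weyl theory \cite{Wo87} relies on positivity, which is not available here. We use Lidskii's theorem instead, together with versions of two results on Hopf algebras: the trace formula of Larson and Radford \cite{LR88} and Radford's formula for $S^4$ (cf.\ \cite{BBT,Vo08}). The required identities are proved directly.

Put $\be(x,y):=h(xS(y))$, and for $b\in H$ put
$$
K_b:=L_{\be(\cdot,b)},\qquad T_b:=S^2K_b.
$$

\begin{lm}\label{ident}
Let $b\in H$.

\emph{(A)} $K_bx=\be(x,b_{(1)})b_{(2)}$ for all $x\in H$.

\emph{(B)} $S^2K_b=K_{S^2b}S^2$ and $\be(S^2b_{(2)},b_{(1)})=\ep(b)$.

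\emph{(C)} $S^4K_b=R_\de L_f$ for some $\de,f\in H'$.
\end{lm}
\begin{proof}
The invariance of $h$, applied to $Sx$, gives $S(x_{(1)})h(Sx_{(2)})=h(Sx)1$. Hence
$$
x_{(1)}h(Sx_{(2)})=x_{(1)}S(x_{(2)})h(Sx_{(3)})=h(Sx)1.
$$
Applying $h$, we get $h=hS$. So, with $\ga(x,y):=h(S(x)y)$, we have
\begin{equation}\label{swap}
\be(x,y)=\be(S^2y,x),\qquad \ga(x,y)=\ga(y,S^2x).
\end{equation}
In particular, both forms are invariant under $S^2\otimes S^2$. Also,
$$\be(x_{(1)},x_{(2)})=\ga(x_{(1)},x_{(2)})=\ep(x).$$
This proves (B).

The invariance of $h$, applied to $xS(y)$, gives
$$x_{(1)}S(y_{(2)})\be(x_{(2)},y_{(1)})=\be(x,y)1.$$
Substitute $y_{(1)}$ for $y$ and multiply by $y_{(2)}$ on the right. This yields the first of the equalities
\begin{equation}\label{bal}
x_{(1)}\be(x_{(2)},y)=\be(x,y_{(1)})y_{(2)},\qquad
x_{(1)}\ga(x_{(2)},y)=\ga(x,y_{(1)})y_{(2)},
\end{equation}
which is (A). The second is obtained in the same way from $S(x)y$.

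By \eqref{swap}, the second equality for the pair $(y,S^2x)$ reads
$$y_{(1)}\ga(x,y_{(2)})=\ga(x_{(1)},y)S^2x_{(2)}.$$
Using first \eqref{bal} and then this identity, we obtain
\begin{align*}
\be(x,y)&=\ga(x_{(1)},x_{(2)})\be(x_{(3)},y)=\ga(x_{(1)},y_{(2)})\be(x_{(2)},y_{(1)})\\
&=\ga(x_{(1)},y)\be(x_{(3)},S^2x_{(2)})=\ga(x_{(1)},y)\de(x_{(2)}),
\end{align*}
where $\de(x):=\be(x_{(2)},S^2x_{(1)})$. Since $\de S^2=\de$, it follows from \eqref{swap} that
$$
\be(x,y)=\be(S^2y,x)=\ga(x,S^4y_{(1)})\,\de(S^4y_{(2)}).
$$
Put $c:=S^4b$. Then (A) and the second equality in \eqref{bal} give
$$
S^4K_bx=\ga(x,c_{(1)})\de(c_{(2)})c_{(3)}=R_\de\bigl(x_{(1)}\ga(x_{(2)},c)\bigr).
$$
So (C) holds with $f=\ga(\cdot,c)$.
\end{proof}

By a \emph{root subspace} we mean the generalized eigenspace of a \emph{non-zero} eigenvalue.

\begin{lm}\label{trace}
For $b\in H$ and continuous operators $U_1,U_2$ on $H$, the root subspaces of $U_1K_bU_2$ are finite dimensional. The non-zero eigenvalues $\la_i$ of $T_b$, counted with multiplicity, satisfy $\sum\la_i=\ep(b)$, and $\sum|\la_i|$ is bounded by a continuous prenorm of $b$.
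\end{lm}
\begin{proof}
By nuclearity, there is a continuous Hilbert prenorm $\|\cdot\|_0$ such that $|\be(x,y)|\le\|x\|_0\|y\|_0$. Let $\pi\colon H\to H_0$ be the map to the corresponding Hilbert space. By Lemma~\ref{ident}(A), $K_b=k_b\pi$, where $k_b\colon H_0\to H$ is given by $k_b\xi=\be(\xi,b_{(1)})b_{(2)}$.

The operators $(U_1k_b)(\pi U_2)$ on $H$ and $(\pi U_2)(U_1k_b)$ on $H_0$ have isomorphic root subspaces. The latter operator is the image of $\De(b)$ under the continuous linear map
$$x\otimes y\mapsto\be(\cdot,x)\,\pi U_2U_1y$$
from $H\ptn H$ to the trace class. This proves the first assertion.

For $U_1=S^2$ and $U_2=1$, the trace is $\be(S^2b_{(2)},b_{(1)})=\ep(b)$. It remains to recall that the eigenvalues of a trace class operator sum to its trace (Lidskii) and that the sum of their moduli is at most its trace norm (Weyl); see \cite{Si05}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PW}]
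We claim that every root subspace of $T_b$ lies in $A$. It suffices to consider a root subspace $Y$ of $T_b^2$. By Lemma~\ref{ident},
$$
T_b^2=K_{S^2b}S^4K_b=R_\de D,\qquad\text{where }D:=K_{S^2b}L_f.
$$
The operator $D$ commutes with all $R_g$ and hence with $T_b^2$. So it preserves the finite-dimensional space $Y$. It is injective on $Y$ because $T_b^2$ is. Therefore $Y$ lies in a finite sum of root subspaces of $D$. These are finite dimensional by Lemma~\ref{trace} and invariant under all $R_g$, so they lie in $A$. The claim is proved.

Each $C_\si$ is invariant under $T_b$. Put
\begin{equation}\label{psi}
p_\si(b):=\tr(T_b|_{C_\si}).
\end{equation}
By the claim, the non-zero eigenvalues of $T_b$ are exactly those of its restrictions to the $C_\si$, with the same total multiplicities. So Lemma~\ref{trace} implies that $(p_\si)\colon H\to\ell^1(\Sigma)$ is continuous and $\sum_\si p_\si(b)=\ep(b)$. Applying this to the first factor of $\De(x)$, we get that $\sum\|P_\si x\|$ is a continuous prenorm and $\sum P_\si x=x$.

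Since $T_bx=S^2(x_{(1)})\be(x_{(2)},b)$, we have $p_\si=\be(y_\si,\cdot)$ for some $y_\si\in C_\si$. Hence $P_\si b=K_by_\si\in C_\si$ by Lemma~\ref{ident}(A). As $P_\si$ preserves each $C_\tau$, it vanishes there for $\tau\ne\si$. It is then the identity on $C_\si$. Finally, $H$ is separable and each element has only countably many non-zero components. So $\Sigma$ is countable.
\end{proof}

\section{Holomorphic reflexivity and Haar functionals}

We first compute both duals.

\begin{pr}\label{dual}
The restriction map $H'\to A^*=\prod_\si C_\si^*$ is an Arens--Michael envelope. So $H^\bullet$ is a Fr\'echet space, $H^{\bullet\bullet}=\wh A$, and $\ka_H$ extends the inclusion $A\to H$.
\end{pr}
\begin{proof}
(The argument extends that for discrete groups in \cite{Ak08}.) By Theorem~\ref{PW}, the restriction map is injective. The $p_\si$ are orthogonal central idempotents of $H'$, and $p_\si H'\cong C_\si^*$. In particular, the range is dense. The series $\sum p_\si$ converges to the identity $\ep$ pointwise. Since $H$ is a Montel space, it converges strongly.

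A non-zero idempotent in a Banach algebra has norm at least~$1$. So a continuous homomorphism from $H'$ to a Banach algebra annihilates almost all $p_\si$ and factors through a finite product of the $C_\si^*$. Finally, $(A^*)'$ is $A$ with the strongest locally convex topology.
\end{proof}

\begin{thm}\label{main}
Let $H$ be an NFAM Hopf algebra with a Haar functional, and let $A$ be the sum of its finite-dimensional subcoalgebras. The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $H$ is holomorphically reflexive;
\item[(ii)] $H$ is holomorphically finitely generated;
\item[(iii)] $A$ is affine and $A\to H$ is an Arens--Michael envelope.
\end{enumerate}
\end{thm}

We need a lemma, which is a form of the inverse function theorem. For a subspace $C$ of an algebra, $C^m$ denotes the span of all products of $m$ elements of $C$, and $C^0:=\CC1$.

\begin{lm}\label{inverse}
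Let $A$ be a dense subalgebra of an HFG algebra $H$, and let $\|\cdot\|$ be a continuous submultiplicative prenorm with $\|1\|=1$. Then there is a finite-dimensional subspace $C\subset A$ such that every $x\in H$ has an expansion, convergent with respect to $\|\cdot\|$,
$$
x=\sum_{m\ge0}x_m,\qquad x_m\in C^m,\qquad\sum_m2^m\|x_m\|<\infty.
$$
\end{lm}
\begin{proof}
Let $\pi\colon\mathscr F_n\to H$ be a quotient homomorphism. Put $a_i:=\pi(\zeta_i)$ and fix $r\ge1$ with $\|a_i\|\le r$. Since $\pi$ is open, there are $\phi_i\in\mathscr F_n$ such that
$$\|\phi_i\|_{8r}\le1\qquad\text{and}\qquad b_i:=a_i-\pi(\phi_i)\in A.$$
Then $\|b_i\|\le2r$. Let $C$ be the span of the $b_i$.

Let $B$ be a Banach algebra with $\|1\|=1$, and endow $B^n$ with the maximum norm. On the ball of radius $5r$, the map $\phi=(\phi_i)$ is bounded by~$1$. Its Lipschitz constant there is at most $\sup_m m(5r)^{m-1}(8r)^{-m}<1$. So, for $\|c\|\le4r$, the equation $y=c+\phi(y)$ has a unique solution in this ball.

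First take for $B$ the completion of $\mathscr F_n$ with respect to $\|\cdot\|_{4r}$, with $c=(\zeta_i)$. Denote the solution by $\Psi$. Next take the completion of $H$ with respect to $\|\cdot\|$, with $c=b$. Both $a$ and $\Psi(b)$ are solutions, so they coincide. If $x=\pi(F)$, write $F(\Psi)=\sum F_m$, where $F_m$ is homogeneous of degree $m$, and put $x_m:=F_m(b)$. Then $x=\sum x_m$ in the completion, and
\[
\sum2^m\|x_m\|\le\|F(\Psi)\|_{4r}\le\|F\|_{5r}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (iii) implies (i) by Proposition~\ref{dual}. It implies (ii) because the envelope of an affine algebra is HFG. For the remaining implications, use Theorem~\ref{PW} to fix $M>0$ and a continuous submultiplicative prenorm with $\|1\|=1$ such that
\begin{equation}\label{M}
|h(x)|+\sum_\si|p_\si(x)|\le M\|x\|\qquad(x\in H).
\end{equation}

$\mathrm{(i)}\Rightarrow\mathrm{(iii)}$. By Proposition~\ref{dual}, $H=\wh A$. Suppose that $A$ is not affine. Enumerate $\Sigma$, and let $A_j$ be the subalgebra generated by the first $j$ simple subcoalgebras. It is a proper subcoalgebra. So there are $\tau_j\in\Sigma$ and $x_j\in C_{\tau_j}$ such that $p_{\tau_j}(A_j)=0$ and $p_{\tau_j}(x_j)=1$.

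Let $(|\cdot|_j)$ be an increasing sequence of prenorms defining the topology of $H$. Choose $1\le t_1\le t_2\le\cdots$ with $t_{j+1}>j|x_j|_j$. The formula
$$
q(x):=\inf\Bigl\{\sum_jt_j\|y_j\|:\ x=\sum_jy_j,\ y_j\in A_j\Bigr\},
$$
with finite sums, defines a submultiplicative prenorm on $A$. By \eqref{M}, we have $t_{j+1}|p_{\tau_j}(x)|\le Mq(x)$. Hence $Mq(x_j)>j|x_j|_j$ for all $j$. So $q$ is not continuous in the topology of $H$, which contradicts $H=\wh A$.

$\mathrm{(ii)}\Rightarrow\mathrm{(iii)}$. The argument has two steps.

(1)~We show that the components $P_\si x$ decrease faster than any exponential. Since $A$ is dense, Lemma~\ref{inverse} applies. Enlarge $C$ to a finite sum of simple subcoalgebras that contains~$1$. Then $(C^m)$ is an increasing sequence of subcoalgebras. Put
$$|\si|:=\inf\{m:C_\si\subset C^m\}.$$
We have $p_\si(C^m)=0$ for $m<|\si|$. Since $p_\si\ne0$, the lemma and \eqref{M} show that $|\si|$ is finite. Thus $C$ generates $A$. Moreover, for $x=\sum x_m$ as in the lemma,
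$$
\sum_\si2^{|\si|}|p_\si(x)|\le\sum_m2^m\sum_\si|p_\si(x_m)|\le M\sum_m2^m\|x_m\|<\infty.
$$
By the Banach--Steinhaus theorem, $\omega:=\sum2^{|\si|}p_\si$ belongs to $H'$. The continuous operator $R_\omega$ satisfies $P_\si R_\omega^k=2^{k|\si|}P_\si$ for all $k$. So, by Theorem~\ref{PW},
\begin{equation}\label{decay}
x\mapsto\sum_\si t^{|\si|}\,\|SP_\si x\|
\end{equation}
is a continuous prenorm on $H$ for every $t>0$.

(2)~Let $q$ be any submultiplicative prenorm on $A$. We have to show that it is continuous in the topology of $H$. We may assume that $q\ge\|\cdot\|$. Choose a norm $N\ge q$ on $C$. For $m\ge1$, endow $C^m$ with the quotient $N_m$ of the projective norm on $C^{\otimes m}$. Then $q\le N_m$ on $C^m$. The algebra homomorphism
$$
\Theta(a):=S^2a_{(1)}\otimes a_{(2)}\otimes a_{(3)}
$$
maps $C$ to $C^{\otimes3}$, with norm $t_0$, say. By multiplicativity, it maps $C^m$ to $(C^m)^{\otimes3}$ with norm at most $t_0^m$.

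Let $x\in C_\si$ and $m:=|\si|+1$. Take a linear functional $f$ on $A$ with $|f|\le q$ and $f(x)=q(x)$. Put $y:=x_{(1)}f(x_{(2)})\in C_\si$. By Lemma~\ref{ident}(A), $K_y=L_fK_x$ on $A$, that is,
$$
T_ya=S^2(a_{(1)})\,f(a_{(2)})\,\be(a_{(3)},x)\qquad(a\in A).
$$
Since $|\be(a,x)|\le Mq(a)\|Sx\|$, the norm of $T_y$ on $C^m$ is at most $Mt_0^m\|Sx\|$. This bounds the eigenvalues of $T_y$ on $C_\si$. So \eqref{psi} gives
$$
q(x)=\ep(y)=p_\si(y)=\tr(T_y|_{C_\si})\le M\,(t_0\dim C)^{|\si|+1}\,\|Sx\|.
$$
Summing over components, we see that $q$ is dominated by a multiple of a prenorm of the form \eqref{decay}.
\end{proof}

We say that a cosemisimple Hopf algebra is \emph{of exponential type} if its normalized integral is dominated by some submultiplicative prenorm. For an affine algebra, this means that the values of the integral on words in the generators grow at most exponentially with the length.

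\begin{co}\label{equiv}
The functor $A_0\mapsto\wh A_0$ is an equivalence from affine cosemisimple Hopf algebras of exponential type to holomorphically reflexive NFAM Hopf algebras with a Haar functional. Moreover, $(\wh A_0)^\bullet\cong A_0^*$.
\end{co}
\begin{proof}
The integral extends to a Haar functional on the HFG algebra $H:=\wh A_0$. So $H$ is reflexive. The form $\be$ is non-degenerate on a cosemisimple Hopf algebra \cite{La71}; hence $A_0\to H$ is injective. Its image is a subcoalgebra of $A$ that is dense in $H$. Since every $p_\si$ is continuous, the image equals $A$. Together with Theorem~\ref{main}, this shows that $H\mapsto A$ is a quasi-inverse functor. The last assertion is Proposition~\ref{dual}.
\end{proof}

\begin{co}\label{cqg}
Let $\mathrm{Pol}(\mathbb G)$ be the Hopf algebra of matrix coefficients of a compact matrix quantum group $\mathbb G$, and let $n_\si$ be the dimensions of its irreducible representations. Then $\wh{\mathrm{Pol}(\mathbb G)}$ and $\prod_\si M_{n_\si}(\CC)$ are holomorphically reflexive and dual to each other.

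Conversely, let $H$ be a holomorphically reflexive Hopf $*$-algebra with continuous involution and a positive Haar functional. Then $H\cong\wh{\mathrm{Pol}(\mathbb G)}$ for a compact matrix quantum group $\mathbb G$, and $\mathrm{Pol}(\mathbb G)$ is determined by $H$.
\end{co}
\begin{proof}
The algebra $\mathrm{Pol}(\mathbb G)$ is affine and cosemisimple, and its Haar state is bounded by a $C^*$-norm \cite{Wo87}. So Corollary~\ref{equiv} applies. Conversely, $A$ is an affine Hopf $*$-algebra. The form $h(x^*y)$ on $A$ is positive and non-degenerate, hence positive definite. Such Hopf $*$-algebras are exactly the algebras $\mathrm{Pol}(\mathbb G)$ \cite{DK94}.
\end{proof}

\begin{rems}
(A)~Corollary~\ref{cqg} covers the free orthogonal and free unitary quantum groups, the quantum permutation groups, and the Drinfeld--Jimbo deformations of all semisimple groups for $q>0$. In the last case, for a simply connected group and $q\ne1$, the dual is the type~$1$ factor of $\wh U_q(\mathfrak g)$; the latter algebra was computed in \cite{Ar3}. The corollary also provides, in the compact case, the link with $C^*$-algebraic quantum groups that is sought in \cite[Introduction]{Ar2}.

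(B)~The antipode of $A$ is bijective. So the antipode of an HFG Hopf algebra with a Haar functional is invertible. This answers \cite[Question~1]{Ar2} for such algebras.

(C)~A Haar functional alone does not imply reflexivity. Proposition~\ref{dual} gives $C^\infty(\mathbb T)^{\bullet\bullet}=\cO(\CC^\times)$.
\end{rems}

\section{The commutative and cocommutative cases}

For an NFAM Hopf algebra $K$, let $G(K)$ be the group of group-like elements. It is closed in $K$, so it is a Polish group. Its elements are the continuous characters of $K'$.

\begin{thm}\label{cocomm}
Let $K$ be a cocommutative NFAM Hopf algebra such that $K^\bullet$ is a Fr\'echet space. Then $G:=G(K)$ is a Stein group, and the restriction map $K'\to\cO(G)$ is an Arens--Michael envelope. Thus $K^\bullet\cong\cO(G)$ as Hopf $\ptn$-algebras.
\end{thm}

Fix increasing submultiplicative prenorms $\|\cdot\|_j$ defining the topology of $K$, and denote the corresponding Banach algebras by $K_j$.

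\begin{lm}\label{Lie}
Under these assumptions, $G$ is a complex Lie group, and $G\to K$ is a holomorphic immersion. The Lie algebra of $G$ is the space $\mathfrak g$ of primitive elements of $K$.
\end{lm}
\begin{proof}
Since $K^\bullet$ is metrizable, there are continuous prenorms $q_n$ on $K'$ such that every continuous submultiplicative prenorm is majorized by one of them. The sets
$$
U_n:=\{x\in K:\ |f(x)|\le q_n(f)\text{ for all }f\in K'\}
$$
are closed and weakly bounded, hence compact. They cover $G$, because $f\mapsto|f(g)|$ is submultiplicative for $g\in G$. By Baire's theorem, $G$ is locally compact.

We claim that $G\to K_j$ is injective for some $j$. Otherwise there are $g_j\in G\setminus\{1\}$ with $\|g_j-1\|_j=0$. Choose $c_j>0$ such that $x_j:=c_j(g_j-1)\notin U_j$. Then $g_j\to1$ and $x_j\to0$. So
$$
q(f):=\sup_j|f(g_j)|+\sup_j|f(x_j)|
$$
is a continuous prenorm on $K'$. It is submultiplicative because
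$$(f_1f_2)(x_j)=f_1(x_j)f_2(g_j)+f_1(1)f_2(x_j).$$
Hence $q\le q_n$ for some $n$. Then $x_n\in U_n$, a contradiction.

The group of invertible elements of a Banach algebra has no small subgroups, so $G$ has none. By the Gleason--Yamabe theorem \cite{MZ55}, a locally compact group without small subgroups is a real Lie group.

A continuous one-parameter subgroup of $G$ is an exponential in each $K_j$. So it has the form $\exp(tx)$ with $x\in K$. Such an exponential lies in $G$ for all $t$ exactly when $x$ is primitive. The Trotter and commutator formulas now identify the Lie algebra of $G$ with $\mathfrak g$. This is a complex Lie algebra, and the adjoint action of $G$ on it is complex linear. So the charts $x\mapsto g\exp x$ make $G$ a complex Lie group. In these charts, $G\to K$ is clearly a holomorphic immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cocomm}]
(1)~By Lemma~\ref{Lie}, restriction is a continuous Hopf homomorphism $K'\to\cO(G)$. Its range separates points and provides local coordinates. The hull of a compact set $Q\subset G$ with respect to $K'$ is closed and weakly bounded in $K$, hence compact. So $G$ is a Stein group.

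Take a relatively compact open neighbourhood $\Omega$ of this hull. Choose $f_1,\dots,f_m\in K'$ such that $\max_i|f_i|<1$ on $Q$, $\max_i|f_i|>1$ on $\partial\Omega$, and $f=(f_i)$ is an injective immersion on $\Omega$. Then $f$ maps
$$\Omega_1:=\{g\in\Omega:\max\nolimits_i|f_i(g)|<1\}$$
biholomorphically onto a closed submanifold of the unit polydisc. By Cartan's Theorem~B, each function in $\cO(G)$ is uniformly approximable on $Q$ by polynomials in the $f_i$. Thus $K'\to\cO(G)$ has dense range.

It remains to show that a continuous homomorphism $\phi$ from $K'$ to a Banach algebra $B$ factors through $\cO(G)$. We may assume that $B$ is commutative.

(2)~We first obtain a factorization modulo the radical of $B$. For a character $\chi$ of $B$, the character $\chi\phi$ is an element $g_\chi$ of $G$. These elements form a weakly bounded set, so they lie in a compact set $Q\subset G$. Take $f$ and $\Omega_1$ as above. By the Docquier--Grauert theorem \cite[Chapter~VIII, \S\,C]{GR65}, there is a holomorphic retraction $\rho$ of a neighbourhood of $f(\Omega_1)$ onto $f(\Omega_1)$. The joint spectrum of $\phi(f_1),\dots,\phi(f_m)$ lies in $f(\Omega_1)$. So the holomorphic functional calculus gives a continuous homomorphism
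$$
\psi\colon\cO(G)\to B,\qquad\psi(F):=(F\circ f^{-1}\circ\rho)\bigl(\phi(f_1),\dots,\phi(f_m)\bigr),
$$
and $\chi\psi(F)=F(g_\chi)$ for all $\chi$.

(3)~We now correct $\psi$ by using the group law. By nuclearity, continuous linear maps $K'\to B$ correspond to elements $u\in B\ptn K$. Homomorphisms correspond to the solutions of
$$
(1\otimes\De)u=u_{12}u_{13},\qquad(1\otimes\ep)u=1.
$$
Since $B$ is commutative, the solutions form a group. Let $u$ and $v$ correspond to $\phi$ and to the restriction of $\psi$, and put $w:=uv^{-1}$. Then $(\chi\otimes1)w=1$ for all $\chi$.

In an irreducible representation of the Banach algebra $B\ptn K_j$, the central subalgebra $B$ acts by a character. Hence $w-1$ lies in the radical of $B\ptn K_j$ for every $j$. So the series for $\xi:=\log w$ converges in $B\ptn K$. Since $w_{12}$ and $w_{13}$ commute, $(1\otimes\De)\xi=\xi_{12}+\xi_{13}$. Therefore $\xi=\sum b_i\otimes x_i$, where $b_i\in B$ and $(x_i)$ is a basis of $\mathfrak g$.

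Define $\theta\colon\cO(G)\to B$ by substituting $(b_i)$ in the entire function $z\mapsto F(\exp\sum z_ix_i)$. Its restriction to $K'$ corresponds to $\exp\xi=w$. Then $F\mapsto\theta(F_{(1)})\psi(F_{(2)})$ is a continuous homomorphism $\cO(G)\to B$. Its restriction to $K'$ corresponds to $wv=u$, as required.
\end{proof}

\begin{thm}\label{classical}
Let $H$ be a holomorphically reflexive NFAM Hopf algebra. If $H$ is commutative, then $H\cong\cO(G)$, and if $H$ is cocommutative, then $H\cong\cA_{exp}(G)$. In both cases, $G$ is a compactly generated Stein group whose points are separated by holomorphic homomorphisms to Banach algebras.
\end{thm}
\begin{proof}
Put $K:=H^\bullet$ in the first case and $K:=H$ in the second. Then $K$ is cocommutative and reflexive. By Theorem~\ref{cocomm}, $K^\bullet\cong\cO(G)$, where $G=G(K)$. The homomorphisms $G\to K_j$ separate points. Further, $\cO(G)^\bullet\cong K$ is a Fr\'echet space. For a second-countable complex Lie group, this holds only if $G$ is compactly generated \cite[Theorem~3.1]{Ar2}. Hence $K\cong\cA_{exp}(G)$.
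\end{proof}

Combining this with \cite[Theorem~4.3]{Ar1}, we get an abstract description of linear groups.

\begin{co}
The commutative holomorphically reflexive NFAM Hopf algebras with finitely many idempotents are exactly the algebras $\cO(G)$, where $G$ is a linear complex Lie group with finitely many components.
\end{co}

\section{Examples. The Fourier--Mukai transform}

Let $X=E/\La$ be a complex abelian variety and put $T:=\Hom(\La,\CC^\times)$. The dual space $E^*$ embeds in $T$ by $\xi\mapsto e^\xi|_\La$, and $X^\vee:=T/E^*$ is the dual variety. Local sections of the Poincar\'e bundle $\cP$ on $X\times X^\vee$ are holomorphic functions on saturated open subsets of $E\times T$ such that
\begin{equation}\label{Poinc}
s(z+\la,\chi)=\chi(\la)s(z,\chi),\qquad s(z,\chi e^\xi)=e^{\xi(z)}s(z,\chi).
\end{equation}
Consider the contravariant functor
$$
\Phi(\cF):=R\mathcal Hom\bigl(R\,\mathrm{pr}_{2*}(\cP\otimes\mathrm{pr}_1^*\cF),\,\cO_{X^\vee}\bigr)
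$$
between the bounded derived categories of coherent sheaves. We use the same letter for the functor in the opposite direction. Up to the inversion of $X^\vee$, it is Schnell's symmetric Fourier--Mukai transform, and Mukai's theorem states that $\Phi^2\cong1$ \cite{Mu81,Sc19}.

For a sheaf $\cF$, put $\cT_i\cF:=\mathcal H^{-i}\Phi(\cF)$. These sheaves vanish for $i<0$. The functor $\cT:=\cT_0$ is, up to inversion, the naive transform studied by Pareschi \cite{Pa23}. A sheaf is called a \emph{generic vanishing sheaf} if $\cT_i\cF=0$ for all $i>0$.

For a coherent sheaf $\cF$ on $X$ (on $X^\vee$), let $V(\cF)$ be the nuclear Fr\'echet space of sections of its pull-back to $E$ (to $T$). Since $\cF$ is a quotient of a vector bundle, $V(\cF)$ is finitely generated over $\cO(E)$ (over $\cO(T)$). Both $\La$ and $E^*$ act on $V(\cF)$. For a sheaf on $X$, $\La$ acts by translations and $\xi\in E^*$ acts as multiplication by $e^{\xi(z)}$. For a sheaf on $X^\vee$, $E^*$ acts by translations and $\la\in\La$ acts as multiplication by $\chi(\la)$. On $V(\cF)'$ we use the transposed operators. (For other descriptions of Mukai duality in terms of topological modules, see \cite{Bl06,PS02}.)

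Let $G$ be the Heisenberg-type group $E\times\La\times\Z\times\Z$ with the law
$$
(z,\la,k,l)(z',\la',k',l'):=(z+z'+k'\la,\ \la+\la',\ k+k',\ l+l').
$$
For a sheaf $\cF$ on $X$, let $\cO(G)$ and $G$ act on $V(\cF)$ by
$$
(f\cdot v)(z):=f(z,0,1,0)\,v(z),\qquad(v\cdot g)(z):=2^l\,v(z+\la),
$$
where $g=(z_0,\la,k,l)$. The second formula defines a coaction of $\cO(G)$.

Then $(\cO(G),V(\cF))$ is an admissible pair in the sense of the Appendix. Indeed, $\cO(G)$ is HFG because $G$ is a Stein group. The Yetter--Drinfeld condition follows from $g(z,0,1,0)g^{-1}=(z+\la,0,1,0)$. The braiding is the flip because the elements $(z,0,1,0)$ act trivially. The required group-like elements are the character $2^k$ and the delta-function at $(0,0,0,1)$. So Proposition~\ref{biprod}(A) gives an HFG Hopf algebra
$$
H(\cF):=\sB(V(\cF),\cO(G))=\prod_{n\ge0}\Sym^nV(\cF)\ptn\cO(G).
$$

\begin{thm}\label{FM}
Let $\cF$ be a coherent sheaf on $X$.

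\emph{(A)} There are isomorphisms of HFG Hopf algebras
$$
H(\cF)^\bullet\cong\sB(V(\cT\cF),\cA_{exp}(G)),\qquad H(\cF)^{\bullet\bullet}\cong H(\cT^2\cF).
$$

\emph{(B)} $H(\cF)$ is holomorphically reflexive if and only if $\cT^2\cF\cong\cF$. In particular, this holds for every generic vanishing sheaf.
\end{thm}

For example, Part~(B) applies to ample line bundles. By Hacon's theorem \cite{Ha04}, it also applies to the direct image of the canonical bundle under any morphism from a smooth projective variety to $X$.

For the proof we need two lemmas.

\begin{lm}\label{sheaf}
Let $\cF$ be a coherent sheaf on $X$ or on $X^\vee$. Put $(Q,Z):=(\La,T)$ in the first case and $(Q,Z):=(E^*,E)$ in the second, so that $Q\subset\cO(Z)$ as a group of characters. There is a continuous $\La$- and $E^*$-equivariant linear map
$$j_\cF\colon V(\cF)'\to V(\cT\cF)$$
with dense range and with the following property. Every continuous $Q$-equivariant linear map from $V(\cF)'$ to a Banach $\cO(Z)$-module factors through $j_\cF$.
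\end{lm}
\begin{proof}
We write the argument for a sheaf on $X$. It uses only that $p\colon E\to X$ is a principal $Q$-bundle and that $Z$ is Stein, so it applies in both cases. Put $R:=\cO(Z)$.

Represent $R\,\mathrm{pr}_{2*}(\cP\otimes\mathrm{pr}_1^*\cF)$ by a finite complex $\cE^0\to\cE^1\to\cdots$ of vector bundles. Then $\cT\cF$ is the cokernel of $(\cE^1)^*\to(\cE^0)^*$. So the projection formula gives
\begin{equation}\label{corep}
\Hom(\cT\cF,\cG)\cong H^0\bigl(X\times X^\vee,\ \cP\otimes(\cF\boxtimes\cG)\bigr)
\end{equation}
for coherent $\cG$. This isomorphism is compatible with the flat base change $Z\to X^\vee$ and holds for all coherent analytic sheaves on $Z$. By \eqref{Poinc} and the K\"unneth formula, the right-hand side of \eqref{corep} consists of the elements of $V(\cF)\ptn V(\cG)$ that define $\La$- and $E^*$-equivariant maps $V(\cF)'\to V(\cG)$. Let $j_\cF$ correspond to the identity of $\cT\cF$.

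Take a finite cover of $X$ by Stein open sets $U_i$ over which $p$ is trivial. Pull $\cP\otimes\mathrm{pr}_1^*\cF$ back to $X\times Z$, and let $C^*$ be its alternating \v Cech complex for the cover $(U_i\times Z)$. The terms of $C^*$ are finite sums of topologically free nuclear modules $\cF(U)\ptn R$. For a Fr\'echet $R$-module $Y$, the complex $C^*\ptn_RY$ is the \v Cech complex of the sheaf
$$
U\mapsto\{s\in\Gamma(p^{-1}U,p^*\cF)\ptn Y:\ (q\otimes1)s=(1\otimes q)s\text{ for all }q\in Q\}.
$$
So its zeroth cohomology is the space $\Hom_Q(V(\cF)',Y)$ of continuous equivariant maps.

By base change and Cartan's Theorem~B, $C^*$ is isomorphic in the derived category of $R$-modules to the complex $P^*$ with terms $P^k:=V(\cE^k)$. These modules are finitely generated and projective. Hence there is a quasi-isomorphism $P^*\to C^*$, and it is automatically continuous. Its cone is a bounded exact complex of topologically projective nuclear Fr\'echet modules. Such a complex stays exact under $(-)\ptn_RY$. This follows by descending induction from the long exact sequence of topological Tor for nuclear modules \cite[\S\,3.1]{EP96}. Therefore
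$$
\Hom_Q(V(\cF)',Y)\cong\ker(P^0\otimes_RY\to P^1\otimes_RY)\cong\Hom_R(V(\cT\cF),Y),
$$
naturally in $Y$.

Thus there is a universal $Q$-equivariant map $j_0\colon V(\cF)'\to V(\cT\cF)$. In particular, $j_\cF=\theta j_0$ for a module endomorphism $\theta$. By \eqref{corep} over $Z$, composition with $j_\cF$ is also a bijection for $Y=V(\cT\cF)$. So $\theta$ is invertible, and $j_\cF$ is universal.

Since $Q$ spans a dense subspace of $R$, the closure of the range of $j_\cF$ is a submodule. Taking for $Y$ the quotient by this submodule, we see that the range is dense.
\end{proof}

\begin{lm}\label{Heis}
The group $G$ is compactly generated, and $\cO_{exp}(G)\to\cO(G)$ is an Arens--Michael envelope. The linear functions of $z$ and the characteristic functions $e_d$ of the components, $d\in\La\times\Z^2$, generate a dense subalgebra of $\cO_{exp}(G)$.
\end{lm}
\begin{proof}
A product $(z,d)$ of $n$ elements of a fixed compact set satisfies $|d|=O(n)$ and $|z|=O(n^2)$. The commutator of $(0,a\la,0,0)$ and $(0,0,b,0)$ is $(ab\la,0,0,0)$, and $\La$ is cocompact in $E$. It follows that $G$ is compactly generated, with word length equivalent to $|z|^{1/2}+|d|$.

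So $\cO_{exp}(G)$ is the inductive limit of the Banach spaces of holomorphic functions that are $O(\exp c(|z|^{1/2}+|d|))$, $c>0$. By Cauchy's inequalities, the Taylor expansion $f=\sum c_{d,\alpha}e_dz^\alpha$ converges absolutely in such a space with a larger $c$. This proves the last assertion and shows that $e_d\to0$. Hence a continuous homomorphism to a Banach algebra annihilates almost all $e_d$. The same series then extends it continuously to $\cO(G)=\prod_d\cO(E)$. Clearly, $\cO_{exp}(G)$ is dense in $\cO(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FM}]
(A)~Put $V:=V(\cF)$ and $W:=V(\cT\cF)$. We apply Proposition~\ref{biprod}(B) twice.

The algebra $\cO(G)^\bullet=\cA_{exp}(G)$ is HFG \cite[Theorem~3.1]{Ar2}. Let it act on $W$ through the homomorphism to $\cO(T)$ that sends $\de_{(z,\la,k,l)}$ to $2^l\chi(\la)$. This homomorphism is surjective, because $\La$ is a subgroup of $G$ and $\cO(T)=\wh{\CC\La}$. So $W$ is finitely generated. The map $j_\cF$ is a morphism of $\cO(G)'$-modules. Every Banach $\cO(G)'$-module is an $\cO(T)$-module by restriction to $\La$. Hence Lemma~\ref{sheaf} verifies the hypothesis of Proposition~\ref{biprod}(B), and we get the first isomorphism.

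Now $\cO_{exp}(G)=\cA_{exp}(G)'$ acts on $W'$. The map $j_\cF'\colon W'\to V$ is an injective $E^*$-equivariant module morphism. Therefore $e_d$ acts on $W'$ as~$1$ for $d=(0,1,0)$ and as~$0$ otherwise. For the same reason, a linear function $\xi$ acts as the generator of the one-parameter subgroup $\CC\xi\subset E^*$. By Lemma~\ref{Heis}, it follows that $j_{\cT\cF}\colon W'\to V(\cT^2\cF)$ is a morphism of $\cO_{exp}(G)$-modules.

A Banach $\cO_{exp}(G)$-module $Y$ is an $\cO(E)$-module via the linear functions. A continuous module morphism $\theta\colon W'\to Y$ intertwines the generators. So $t\mapsto e^{-t\xi}\theta((t\xi)\cdot w)$, where the dot denotes the action of the group $E^*$, has zero derivative. Thus $\theta$ is $E^*$-equivariant and factors through $j_{\cT\cF}$. Proposition~\ref{biprod}(B) applies again. The resulting action of $G$ on $V(\cT^2\cF)$ is the standard one, because $j_{\cT\cF}$ is $\La$-equivariant and has dense range. This gives the second isomorphism.

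(B)~By construction, $\ka_{H(\cF)}$ is induced by the identity of $\cO(G)$ and a continuous map $k\colon V(\cT^2\cF)\to V$ with $kj_{\cT\cF}=j_\cF'$. This map is $\cO(E)$-linear and $\La$-equivariant. Coherent sheaves on a Stein manifold and their morphisms are determined by the modules of sections \cite{Fo67}. So $k$ comes from a morphism $\cT^2\cF\to\cF$. If $H(\cF)$ is reflexive, this morphism is invertible.

Conversely, suppose that $\cT^2\cF\cong\cF$. Then $H(\cF)\cong H(\cF)^{\bullet\bullet}$, so $\ka_{H(\cF)}$ is surjective by \eqref{triangle}. Hence $\cT^2\cF\to\cF$ is a surjection between isomorphic coherent sheaves. Since the stalks are Noetherian modules, it is an isomorphism. So is $\ka_{H(\cF)}$.
\end{proof}

For a general NFAM Hopf algebra, the injectivity of $\io_H$ means that the coefficients of Banach corepresentations are dense in $H$. This is the natural substitute for the Banach-algebra linearity of a group.

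\begin{thm}\label{counter}
There is an HFG Hopf algebra $H$ such that every term $K$ of the sequence $H,H^\bullet,H^{\bullet\bullet},\dots$ is HFG and has injective $\io_K$, but no term is holomorphically reflexive.
\end{thm}
\begin{proof}
Let $\dim X=3$. We construct a sheaf $\mathcal C$ on $X$ with
\begin{equation}\label{James}
\cT^2\mathcal C\cong\mathcal C\oplus\cO_X.
\end{equation}
Denote by $\CC_0$ the skyscraper sheaf at the origin of $X^\vee$. Then $\Phi(\CC_0)=\cO_X$ and $\Phi(\cO_X)=\CC_0$. A short exact sequence $0\to\cF_1\to\cF_2\to\cF_3\to0$ gives an exact sequence
$$
\cdots\to\cT_i\cF_3\to\cT_i\cF_2\to\cT_i\cF_1\to\cT_{i-1}\cF_3\to\cdots.
$$

Choose a presentation $\mathcal N_1\to\mathcal N_2\to\CC_0\to0$, where each $\mathcal N_i$ is a sum of duals of ample line bundles. All twists of $\mathcal N_i$ by $\mathrm{Pic}^0$ have cohomology only in degree~$3$. So $\Phi(\mathcal N_i)=\cE_i[3]$ for vector bundles $\cE_i$ on $X$, and $\Phi(\cE_i)=\mathcal N_i[3]$. The map $\mathcal N_1\to\mathcal N_2$ is surjective on $H^3$ after every such twist. Hence $\cE_2\to\cE_1$ is injective on fibres, and its cokernel $\cG$ is a vector bundle. The long exact sequence gives
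$$
\cT_0\cG=\cT_1\cG=0,\qquad\cT_2\cG\cong\CC_0.
$$

Every vector bundle is a subbundle of a sum of ample line bundles. So there are exact sequences of vector bundles
$$
0\to\cG\to\mathcal A\to\mathcal D\to0,\qquad0\to\mathcal D\to\mathcal B\to\mathcal C\to0,
$$
where $\mathcal A$ and $\mathcal B$ are such sums. Then $\Phi(\mathcal A)=\cT\mathcal A$ and $\Phi(\mathcal B)=\cT\mathcal B$ are vector bundles. The first sequence gives $\cT\mathcal D\cong\cT\mathcal A$ and $\cT_1\mathcal D\cong\CC_0$. So the second gives an exact sequence
$$
0\to\CC_0\to\cT\mathcal C\to\cT\mathcal B\to\cT\mathcal A\to0.
$$
The kernel $\mathcal K$ of $\cT\mathcal B\to\cT\mathcal A$ is a vector bundle. Hence $\mathrm{Ext}^1(\mathcal K,\CC_0)=0$, and $\cT\mathcal C\cong\mathcal K\oplus\CC_0$. Further, $\cT\mathcal K$ is the cokernel of $\cT^2\mathcal A\to\cT^2\mathcal B$. Since $\Phi^2\cong1$, this cokernel is $\mathcal C$. This proves \eqref{James}.

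By induction, $\cT^{2n}\mathcal C\cong\mathcal C\oplus\cO_X^n$. These sheaves have different ranks. By Theorem~\ref{FM}, all iterated duals of $H(\mathcal C)$ are HFG, and none of the even ones is reflexive. Since the dual of a reflexive algebra is reflexive, none of the odd ones is.

Put $H:=H(\mathcal C)^\bullet$. Each term $K$ of our sequence is a dual, so $\ka_K$ is surjective by \eqref{triangle}. Then $\io_K'=\ka_K\io_{K^\bullet}$ has dense range, that is, $\io_K$ is injective.
\end{proof}

\section{Appendix. The holomorphic dual of a biproduct}

Here we adapt Radford's biproduct \cite{Ra85} to HFG algebras. Let $L$ be an HFG Hopf algebra. Let $V$ be a finitely generated Fr\'echet left $L$-module with a continuous left coaction $v\mapsto v_{(-1)}\otimes v_{(0)}$. Being a quotient of some $L^m$, the space $V$ is nuclear and is a projective limit of Banach $L$-modules. By transposition, $L'$ acts and coacts on $V'$.

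We call the pair $(L,V)$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(a)] $V$ is a Yetter--Drinfeld module, that is,
$$(av)_{(-1)}\otimes(av)_{(0)}=a_{(1)}v_{(-1)}S(a_{(3)})\otimes a_{(2)}v_{(0)}.$$
\item[(b)] The braiding is the flip: $v_{(-1)}w\otimes v_{(0)}=w\otimes v$.
\item[(c)] Some group-like element of $L$ acts on $V$ as multiplication by~$2$, and some group-like element of $L'$ acts on $V'$ in the same way.
\end{enumerate}

Let $\Sym^nV$ be the symmetric part of $V^{\ptn n}$. By (b), the symmetric algebra, with $V$ primitive, is a Hopf algebra in the category of Yetter--Drinfeld modules. So Radford's formulas
\begin{gather*}
(r\otimes a)(s\otimes b)=r\,(a_{(1)}s)\otimes a_{(2)}b,\\
\De(r\otimes a)=\bigl(r_{(1)}\otimes r_{(2)(-1)}a_{(1)}\bigr)\otimes\bigl(r_{(2)(0)}\otimes a_{(2)}\bigr)
\end{gather*}
make $\sB(V,L):=\prod_{n\ge0}\Sym^nV\ptn L$ a nuclear Fr\'echet Hopf $\ptn$-algebra. Indeed, in each degree the operations and the axioms involve only finite compositions of continuous maps.

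Conditions (a) and (b) are self-dual, and the two formulas are transposes of each other. So $\sB(V,L)'$ is $\bigoplus_n\Sym^nV'\ptn L'$, with operations given by the same formulas.

\begin{pr}\label{biprod}
Let $(L,V)$ be an admissible pair.

\emph{(A)} $\sB(V,L)$ is an HFG Hopf algebra.

\emph{(B)} Suppose that $L^\bullet$ is HFG, $W$ is a finitely generated Fr\'echet $L^\bullet$-module, and $j\colon V'\to W$ is a continuous morphism of $L'$-modules with dense range. Suppose also that every continuous morphism from $V'$ to a Banach $L'$-module factors through $j$. Then the coaction on $V'$ extends to $W$, the pair $(L^\bullet,W)$ is admissible, and $\sB(V,L)^\bullet\cong\sB(W,L^\bullet)$.
\end{pr}
\begin{proof}
(A)~Write $V$ as a reduced projective limit of Banach modules $V_k$. Consider the truncated symmetric algebra $R_k:=\bigoplus_{n\le k}\Sym^nV_k$. It is a Banach algebra, and $L$ acts on it through a continuous homomorphism $\rho$ to the algebra $\mathscr L(R_k)$ of bounded operators. The map $r\otimes a\mapsto r\rho(a_{(1)})\otimes a_{(2)}$ is a continuous homomorphism from $\sB(V,L)$ to the Arens--Michael algebra $\mathscr L(R_k)\ptn L$. Evaluation at $1\in R_k$ recovers the natural map to $R_k\ptn L$. So these homomorphisms determine the topology, and $\sB(V,L)$ is an Arens--Michael algebra.

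A continuous homomorphism from $\sB(V,L)$ to a Banach algebra $B$ is determined by its restrictions $\phi\colon L\to B$ and $\theta\colon V\to B$. They satisfy
\begin{equation}\label{pair}
\theta(av)=\phi(a_{(1)})\theta(v)\phi(Sa_{(2)}),\qquad[\theta(v),\theta(w)]=0.
\end{equation}
Conversely, let a continuous homomorphism $\phi$ and a continuous linear map $\theta$ satisfy \eqref{pair}. If $c\in L$ is the element in (c), then conjugation by $\phi(c)$ multiplies $\theta(v_1)\cdots\theta(v_n)$ by $2^n$. So these products vanish when $2^n>\|\phi(c)\|\,\|\phi(c^{-1})\|$ (cf.\ \cite[Lemma~1.2]{Ar3}). Hence
$$v_1\cdots v_n\otimes a\mapsto\theta(v_1)\cdots\theta(v_n)\phi(a)$$
defines a continuous homomorphism on the whole product.

Let $L=\mathscr F_n/I$, and let $v_1,\dots,v_m$ generate $V$. In the quotient of $\mathscr F_{n+m}$ by the closed ideal generated by $I$, put
$$\Theta(a_1,\dots,a_m):=\sum_i(a_i)_{(1)}\,\zeta_{n+i}\,S((a_i)_{(2)})\qquad(a_i\in L).$$
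Factor out the closed ideal generated by the commutators of the values of $\Theta$ and by the values with $\sum a_iv_i=0$. We get an HFG algebra $D$ and a homomorphism $D\to\sB(V,L)$. Continuous homomorphisms from either algebra to a Banach algebra are given by the same pairs \eqref{pair}. Since both are Arens--Michael algebras, $D\to\sB(V,L)$ is an isomorphism.

(B)~Let $L^\bullet$ act on $L^\bullet\ptn W$ by $a(b\otimes w):=a_{(1)}bS(a_{(3)})\otimes a_{(2)}w$. This module is a projective limit of Banach modules. By (a), the composition $V'\to L'\ptn V'\to L^\bullet\ptn W$ is a module morphism. So it extends to $W$. The coaction axioms and conditions (a) and (b) pass to $W$ by density. The same is true for (c), since a continuous character of $L'$ extends to $L^\bullet$.

We obtain a Hopf homomorphism $\sB(V,L)'\to\sB(W,L^\bullet)$ with dense range. A continuous homomorphism from $\sB(V,L)'$ to a Banach algebra $B$ gives a pair \eqref{pair} for $L'$ and $V'$. Here $\phi$ extends to $L^\bullet$. The map $\theta$ is a morphism to the Banach module $B$ with the adjoint action, so it extends to $W$. The extensions satisfy \eqref{pair} by density. By the proof of (A), our homomorphism factors through $\sB(W,L^\bullet)$.
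\end{proof}

\end{document}
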